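\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\numberwithin{equation}{section}

\title{Exact co-degree and Tur\'an conditions for long $\ell$-cycles in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1\le \ell<k$ with $(k-\ell)\nmid k$, and let $s=\lceil k/(k-\ell)\rceil$. For large $n$ and every $t$ with $(\log n)^{50}\le t\le n/(k-\ell)$, we prove that an $n$-vertex $k$-uniform hypergraph of minimum co-degree at least $t/s$ contains an $\ell$-cycle with exactly $t$ edges. This is best possible for every such $t$. The spanning case is the recently settled conjecture of Han and Zhao. For $(\log n)^{50}\le t\le cn$ we also show that the Tur\'an number of this cycle is $\binom nk-\binom{n-\lceil t/s\rceil+1}{k}+O(n^{k-2})$, with no error term when $t\equiv1\pmod s$.
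\end{abstract}

\maketitle

\section{Introduction}

Dirac~\cite{Dir} proved that minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. In the same paper he showed that a $2$-connected graph of minimum degree $\delta$ has a cycle of length at least $\min\{2\delta,n\}$. Bondy~\cite{Bon} showed that minimum degree above $n/2$ gives cycles of every length, and Erd\H os and Gallai~\cite{EG} determined how many edges force a long cycle. Hypergraph versions of the first of these theorems are now well understood. This paper concerns the other three.

A \emph{$k$-graph} $\cH$ is a family of $k$-subsets, called edges, of a vertex set $V$, and $e(\cH)$ is the number of edges. The \emph{degree} $\deg_{\cH}(S)$ of a set $S$ is the number of edges containing it. The \emph{minimum co-degree} $\delta_{k-1}(\cH)$ is the least degree of a $(k-1)$-set. We write $\cH[W]$ for the subgraph induced on $W$, and $\cH-U$ for $\cH[V\setminus U]$.

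Let $1\le\ell<k$, and put
\[
a:=k-\ell,\qquad s:=\lceil k/a\rceil .
\]
An \emph{$\ell$-path of length $j$} is a sequence $v_1\dots v_{\ell+ja}$ of distinct vertices with edges $\{v_{ia+1},\dots,v_{ia+k}\}$ for $0\le i<j$. It goes \emph{from} the tuple of its first $\ell$ vertices \emph{to} the tuple of its last $\ell$ vertices. These tuples are its \emph{ends}, and the other vertices are \emph{inner}. The \emph{$\ell$-cycle} $C_t$ is defined in the same way on $ta$ cyclically ordered vertices, and has $t$ edges. It is \emph{Hamilton} if it covers $V$. Finally, $\ex(n,C_t)$ is the largest number of edges in a $C_t$-free $k$-graph on $n$ vertices.

The study of co-degree conditions for Hamilton $\ell$-cycles goes back to Katona and Kierstead~\cite{KK}. When $a\mid k$, the threshold is asymptotically $n/2$ \cite{RRS,MR}. When $a\nmid k$, K\"uhn, Mycroft and Osthus~\cite{KMO} showed that it is asymptotically $n/(sa)$, extending \cite{HS,KKMO}. The exact value was found by Czygrinow and Molla~\cite{CM} for $k=3$, and by Han and Zhao~\cite{HZ} for $\ell<k/2$. Han and Zhao conjectured the same value for larger $\ell$. Gan, Han and Xu~\cite{GHX} proved this for $\ell<3k/4$, and up to an additive constant in general. Lu and Yuan~\cite{LY} settled the remaining cases.

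\begin{theorem}[\cite{HZ,GHX,LY}]\label{thm:known}
Suppose that $a\nmid k$ and that $n\in a\mathbb N$ is large. Every $n$-vertex $k$-graph $\cH$ with $\delta_{k-1}(\cH)\ge n/(sa)$ has a Hamilton $\ell$-cycle.
\end{theorem}

Much less is known about shorter cycles. For $\ell=1$ and fixed $t$, the number $\ex(n,C_t)$ was determined by F\"uredi and Jiang~\cite{FJ} and by Kostochka, Mubayi and Verstra\"ete~\cite{KMV}. Keevash, Lifshitz, Long and Minzer~\cite{KLLM} treated expanded hypergraphs, including these cycles, whose size grows with $n$. These works use vertices that lie in only one edge, and $C_t$ has no such vertices when $\ell>k/2$. For tight cycles ($\ell=k-1$), Allen, B\"ottcher, Cooley and Mycroft~\cite{ABCM} proved an Erd\H os--Gallai theorem for linear lengths. Sudakov and Tomon~\cite{ST} and Letzter~\cite{Let} bounded the number of edges forcing some tight cycle. We study the following question when $a\nmid k$.

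\begin{problem}\label{prob}
Given $n$ and $t$, what minimum co-degree, and how many edges, force a copy of $C_t$ in an $n$-vertex $k$-graph?
\end{problem}

Every vertex of $C_t$ lies in at most $s$ of its edges. So the $k$-graph of all $k$-sets that meet a fixed set of $\lceil t/s\rceil-1$ vertices is $C_t$-free. Its minimum co-degree is $\lceil t/s\rceil-1$, and its number of edges is
\[
f(n,t):=\binom nk-\binom{n-\lceil t/s\rceil+1}{k}.
\]

\subsection{Results}

From now on $k\ge3$ and $1\le\ell<k$ are fixed with $a\nmid k$, and $n$ is sufficiently large. In particular $a,s\ge2$ and $(s-1)a<k<sa$.

\begin{theorem}[Co-degree condition]\label{thm:deg}
Let $(\log n)^{50}\le t\le n/a$. Every $n$-vertex $k$-graph $\cH$ with $\delta_{k-1}(\cH)\ge t/s$ contains $C_t$.
\end{theorem}

This is exact for every $t$ in the range, and $t=n/a$ is Theorem~\ref{thm:known}. Unlike Dirac's theorem on long cycles, it needs no connectivity assumption and it prescribes the length.

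\begin{theorem}[Tur\'an number]\label{thm:turan}
There are $c,K>0$, depending only on $k$, such that for $(\log n)^{50}\le t\le cn$,
\[
f(n,t)\le \ex(n,C_t)\le f(n,t)+Kn^{k-2}.
\]
If $t\equiv1\pmod s$, then $\ex(n,C_t)=f(n,t)$.
\end{theorem}

The order of the error term cannot be improved in general. For $\ell=1$ and even $t$, one may add to the construction all $k$-sets containing a fixed pair outside the fixed set. We know of no earlier asymptotically sharp bound on $\ex(n,C_t)$ with $t=o(n)$ for any $\ell>k/2$ with $a\nmid k$.

Both theorems follow at once from a non-extremal statement and an extremal statement.

\begin{definition}
An $n$-vertex $k$-graph $\cH$ is \emph{$(t,\Delta)$-extremal} if some set $A_0$ satisfies $|A_0|\le(1+\Delta)t/s$ and $e(\cH-A_0)\le\Delta tn^{k-1}$.
\end{definition}

\begin{theorem}[Non-extremal case]\label{thm:non}
For every $\Delta>0$ there is $c>0$ such that the following holds for $(\log n)^{50}\le t\le n/a$. Let $\cH$ be an $n$-vertex $k$-graph that is not $(t,\Delta)$-extremal. If $\delta_{k-1}(\cH)\ge t/s$, or if $t\le cn$ and $e(\cH)\ge f(n,t)$, then $\cH$ contains $C_t$.
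\end{theorem}

\begin{theorem}[Extremal case]\label{thm:ext}
There are $\Delta,c,K>0$ such that the following holds for $(\log n)^{50}\le t\le n/a$. A $(t,\Delta)$-extremal $n$-vertex $k$-graph $\cH$ contains $C_t$ if either
\begin{itemize}
\item[(D)] $\delta_{k-1}(\cH)\ge t/s$, or
\item[(T)] $t\le cn$ and $e(\cH)>f(n,t)+K_tn^{k-2}$, where $K_t=0$ if $t\equiv1\pmod s$ and $K_t=K$ otherwise.
\end{itemize}
\end{theorem}

\subsection{Highlights of the proof}

The main difficulty is the range $t=o(n)$. There $\cH$ may have density $o(1)$, so neither the regularity lemma nor the connecting lemma of \cite{KMO} applies.

We pass to a subgraph that expands through its $\ell$-sets, and we grow a random $\ell$-path in it. Because $a\nmid k$, this walk forgets the order of its current edge as well as the edge itself. It therefore joins any two ends by a path of prescribed polylogarithmic length. Such an expander tolerates the deletion of only $t/\mathrm{polylog}(n)$ vertices. To avoid losing this factor, we build many pieces in successive expanders, each with enough spare parts to survive the final connections. Vertices of large degree are placed so that each lies in $s$ edges, which gives the sharp constant.

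Sublinear expanders originate with Koml\'os and Szemer\'edi~\cite{KS} and were applied to tight cycles in \cite{ST,Let}. Choosing a subgraph of maximal density ratio and connecting by random walks are ideas from \cite{Tom,JLMY}.

For linear $t$ we use regularity and linear programming, and near $t=n/a$ we quote the non-extremal theorem of \cite{GHX}. Our extremal case follows the plan of \cite{HZ,GHX}. The use of the local lemma, and the alternative between a single edge and a star in Section~\ref{sec:D}, come from \cite{GHX}. In the spanning case that argument was brought to the exact threshold in \cite{LY}.

Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$, unless a subscript says otherwise. We prove Theorem~\ref{thm:non} in Section~\ref{sec:2} and Theorem~\ref{thm:ext} in Section~\ref{sec:3}.

\section{Auxiliary lemmas and proof of Theorem~\ref{thm:non}}\label{sec:2}

\subsection{Auxiliary lemmas}

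All $k$-graphs in this subsection are regarded as living on the same $n$ vertices. Put $\lambda=\log n$ and $j_0=\lceil\lambda^6\rceil$. Let $\partial\cG$ be the family of $\ell$-sets contained in an edge of $\cG$, and let $\beta(\cG)=|\partial\cG|/\binom n\ell$.

A non-empty $k$-graph $\cG$ is an \emph{expander} if every $\cF\subseteq\cG$ with $e(\cF)\le e(\cG)/2$ satisfies
\[
\sum_{L\in\partial\cG}\min\{\deg_{\cF}(L),\deg_{\cG\setminus\cF}(L)\}\ge\frac{e(\cF)}{4\lambda^2}.
\]
It is a \emph{$D$-expander} if also every $L\in\partial\cG$ has degree at least $Dn^{a-1}$.

\begin{lemma}\label{lem:find}
Every non-empty $\cH$ contains an expander $\cG$ such that
\[
\min_{L\in\partial\cG}\deg_{\cG}(L)\ge\frac{e(\cG)}{|\partial\cG|}\ge(1-o(1))\frac{e(\cH)}{|\partial\cH|}.
\]
\end{lemma}

\begin{proof}
Let $\theta=\lambda^{-2}$, and choose a non-empty $\cG\subseteq\cH$ maximising $e(\cG)^{1-\theta}/|\partial\cG|$. The second inequality follows from $e(\cH)^{\theta}\le n^{k\theta}=1+o(1)$. For $\cF\subseteq\cG$, maximality gives
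\begin{equation}\label{eq:max}
\frac{|\partial\cF|}{|\partial\cG|}\ge\Big(\frac{e(\cF)}{e(\cG)}\Big)^{1-\theta}\ge\frac{e(\cF)}{e(\cG)}.
\end{equation}
Taking for $\cF$ the edges that do not contain $L$ proves the first inequality.

Suppose that expansion fails for some $\cF$ with $e(\cF)=x\,e(\cG)$, where $0<x\le1/2$. Put $\alpha=\theta/4$. For each $L$, delete the edges through $L$ from whichever of $\cF$ and $\cG\setminus\cF$ has fewer of them. What remains is two subgraphs with no common $\ell$-set. They have at least $(1-\alpha)x\,e(\cG)$ and $(1-x-\alpha x)e(\cG)$ edges. By \eqref{eq:max},
\[
1\ge((1-\alpha)x)^{1-\theta}+(1-x-\alpha x)\ge1+x\big(2^\theta(1-\alpha)-1-\alpha\big)>1,
\]
a contradiction.
\end{proof}

Let $\vec\cG$ be the set of ordered edges of a non-empty $k$-graph $\cG$. The \emph{walk} on $\cG$ moves from $(v_1,\dots,v_k)$ to a uniformly random member of $\vec\cG$ of the form $(v_{a+1},\dots,v_k,w_1,\dots,w_a)$. Its transition matrix $T$ is doubly stochastic, and the transpose describes the same walk run from right to left. If $\{v_{a+1},\dots,v_k\}$ has degree at least $Dn^{a-1}$, then
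\begin{equation}\label{eq:spread}
\mathbb P\big[z\in\{w_1,\dots,w_a\}\big]\le 1/D\qquad\text{for every vertex }z.
\end{equation}

\begin{lemma}\label{lem:mix}
If $\cG$ is an expander and $j\ge j_0/3$, then every entry of $T^j$ lies between $\frac12|\vec\cG|^{-1}$ and $\frac32|\vec\cG|^{-1}$.
\end{lemma}

\begin{proof}
We work in $L^2(\vec\cG)$ with the uniform probability measure. Let $I_i=\{ia+1,\dots,ia+a\}$, taken modulo $k$. Let $\Pi_i$ be conditional expectation given the coordinates outside $I_i$, and let $\Theta$ be the rotation of coordinates by $a$ places. Then $T=\Pi_0\Theta$ and $\Theta^k=\mathrm{id}$, so $T^k=\Pi_0\Pi_1\cdots\Pi_{k-1}$.

Let $g$ have mean $0$ and norm $1$, and write $\|T^kg\|^2=1-\eps$. Put $g_k=g$ and $g_i=\Pi_ig_{i+1}$. The $\Pi_i$ are orthogonal projections, so $\sum_i\|g_{i+1}-g_i\|^2=\eps$. Hence
\[
\|g-\Pi_ig\|\le\|g-g_i\|\le\sqrt{k\eps}\qquad(0\le i<k).
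\]
The function $\Pi_ig$ is invariant under permutations of the coordinates in $I_i$. Since $a\nmid k$, we have $\gcd(a,k)<a$, so any two consecutive coordinates lie in a common $I_i$. Adjacent transpositions generate the symmetric group. Therefore the symmetrisation $\bar g$ of $g$ satisfies $\|g-\bar g\|=O(\sqrt\eps)$ and $\|\bar g-\Pi_0\bar g\|=O(\sqrt\eps)$.

Consider the reversible chain on $\cG$ that passes from an edge to a random $\ell$-subset of it, and then to a random edge through that subset. Its Dirichlet form at $\bar g$ is $\|\bar g-\Pi_0\bar g\|^2$. Since $d_1d_2/(d_1+d_2)\ge\min\{d_1,d_2\}/2$, its conductance is $\Omega(\lambda^{-2})$. By Cheeger's inequality~\cite{SJ}, its spectral gap is $\Omega(\lambda^{-4})$. So $\|\bar g\|^2=O(\lambda^4\eps)$, and hence $\eps=\Omega(\lambda^{-4})$.

It follows that $T^j$ has norm at most $e^{-\Omega(\lambda^2)}<n^{-k}/2$ on functions of mean zero. This bounds every entry of $T^j-|\vec\cG|^{-1}J$, where $J$ is the all-ones matrix.
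\end{proof}

\begin{lemma}[Connecting lemma]\label{lem:conn}
Let $\cG$ be a $D$-expander, and let $\bx,\by$ be orderings of two disjoint members of $\partial\cG$. Let $Z\subseteq V$ and $j\ge j_0$ satisfy $10k^2j(j+|Z|)\le D$. Then $\cG$ has an $\ell$-path of length exactly $j$ from $\bx$ to $\by$ with no inner vertex in $Z$.
\end{lemma}

\begin{proof}
Fix an ordered edge $e_0$ finishing with $\bx$ and an ordered edge $e_{j+1}$ starting with $\by$. Run the walk from $e_0$, conditioned to be at $e_{j+1}$ after $j+1$ steps. The edges $e_1,\dots,e_j$ form a vertex sequence from $\bx$ to $\by$, possibly with repetitions.

Take two positions in this sequence, at least one of them inner, lying in $e_i$ and $e_{i'}$. Choose $0\le u<u'\le j+1$ with $u'-u\ge j_0/3$ and neither $i$ nor $i'$ strictly between $u$ and $u'$. By Lemma~\ref{lem:mix}, the joint law of $(e_0,\dots,e_u)$ and $(e_{u'},\dots,e_{j+1})$ is at most $3$ times the law of two independent unconditioned walks, one forwards from $e_0$ and one backwards from $e_{j+1}$.

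Reveal these two walks step by step. Positions revealed in the same step receive distinct vertices. Otherwise, \eqref{eq:spread} applies to the position revealed later. So in the conditioned walk the two positions receive the same vertex with probability at most $3/D$. In the same way, a given inner position receives a given vertex of $Z$ with probability at most $3/D$. The total probability of these events is at most $3ja(\ell+ja+|Z|)/D<1$.
\end{proof}

\begin{fact}\label{fact:greedy}
Let $\cG$ be a $D$-expander, let $h\ge1$, and suppose that $|Z|+\ell+ah<D$. Let $X$ be a set that meets each edge in at most one vertex. Then $\cG-Z$ has an $\ell$-path of length $h$ with at most $h/s+2$ vertices in $X$.
\end{fact}

\begin{proof}
Each $L\in\partial\cG$ extends to an edge by $a$ vertices outside any given set of size less than $D$. Applying this repeatedly, we first find an edge avoiding $Z$, and then extend it to a path. Whenever one of the $a$ new vertices is in $X$, we put it last. It then lies in $s$ edges of the path, unless it belongs to the final edge. The bound follows because no edge has two vertices in $X$.
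\end{proof}

The next lemma produces cycles far longer than the sets that Lemma~\ref{lem:conn} can avoid.

\begin{lemma}[Assembling lemma]\label{lem:assemble}
Fix $\gamma>0$, let $\lambda^{50}\le t\le n$, let $\cG$ be a $(t/\lambda)$-expander, and let $X\subseteq V$. Suppose that whenever $|U|\le kt$ and $|U\cap X|\le(1+\gamma/2)t/s$, there is a non-empty $\cH_U\subseteq\cG-U$ such that
\[
e(\cH_U)\ge2(t/\lambda)n^{a-1}|\partial\cH_U|
\]
and each edge of $\cH_U$ has at most one vertex in $X$. Then $\cG$ contains $C_t$.
\end{lemma}

\begin{proof}
Put $N=\lceil\lambda^8\rceil$, $m=\lceil\lambda^{15}\rceil$ and $z=kNj_0$, so that $z=o(m)$. Write $t=Nm(h+j_0)+r$ with $0\le r<Nm$.

We build $N$ vertex-disjoint \emph{gadgets} in $\cG$. A gadget consists of disjoint $\ell$-paths $P_1,\dots,P_{m+z}$ of length $h$, called \emph{segments}, together with \emph{connectors}. For all $i<i'$ there is a connector of length $j_0$ from the last end of $P_i$ to the first end of $P_{i'}$. The inner vertices of the connectors are distinct and lie outside the segments. As the only exception, $P_1$ in the first gadget has length $h+r$.

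Each gadget has $O(t/N+\lambda^{36})=O(t/N)$ vertices, and all gadgets together have $(1+o(1))at\le kt$ vertices. We choose each segment by Fact~\ref{fact:greedy}. The gadgets then contain at most $(1+o(1))t/s$ vertices of $X$, since all connectors together have only $O(\lambda^{44})$ vertices.

Let $U$ be the vertex set of the gadgets built so far. By the hypothesis and Lemma~\ref{lem:find}, $\cH_U$ contains a $(t/\lambda)$-expander. As $j_0\cdot t/N=o(t/\lambda)$, Fact~\ref{fact:greedy} and Lemma~\ref{lem:conn} construct the next gadget inside it.

Call $P_1$ and $P_{m+z}$ the \emph{anchors} of a gadget. All anchors together have $O(t/m+Nm)$ vertices. Applying Lemma~\ref{lem:conn} in $\cG$, join the last anchor of each gadget to the first anchor of the cyclically next gadget by a path of length $j_0$. Choose these $N$ paths so that their inner vertices are distinct and avoid all anchors. They have at most $z$ inner vertices in total.

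If such a vertex lies in a segment, discard that segment. If it is an inner vertex of a connector, discard one of the two segments joined by that connector, choosing one that is not an anchor. If both are anchors, do nothing, as this connector will not be used. At least $m$ segments remain in each gadget. Keep exactly $m$, including both anchors, and join them in order by their connectors. With the $N$ joining paths, this gives an $\ell$-cycle of length $Nm(h+j_0)+r=t$.
\end{proof}

\begin{lemma}\label{lem:sparse}
For every $0<\gamma<1/2$ there is $c>0$ such that the following holds. Let $\lambda^{50}\le t\le cn$, let $\cH$ be $C_t$-free, and put $\gamma'=(\gamma/2k)^{\ell+1}$.
\begin{enumerate}
\item[(a)] $e(\cH)\le\big(\beta(\cH)^{1/\ell}/s+O(\gamma)\big)\,\beta(\cH)\,t\binom n{k-1}$.
\item[(b)] If all vertices have degree less than $\gamma'\binom n{k-1}$, then $e(\cH)\le2\gamma t\binom n{k-1}$.
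\item[(c)] If $e(\cH)\ge(1/s-\gamma_1)t\binom n{k-1}$ with $\gamma_1\ge0$, then $\cH$ is $(t,O(\gamma+\gamma_1))$-extremal.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $\cH$ is non-empty. Take $\cG$ from Lemma~\ref{lem:find} and write $\beta=\beta(\cG)$, so that
\begin{equation}\label{eq:ratio}
e(\cG)/\beta\ge(1-\gamma)e(\cH)/\beta(\cH).
\end{equation}
Write $|\partial\cG|=\binom x\ell$ with real $x\in[k,n]$. The $\ell$-subsets of the sets $e\setminus\{v\}$, for $v\in e\in\cG$, lie in $\partial\cG$. So Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{Lov} gives, for every vertex $v$,
\begin{equation}\label{eq:kk}
\deg_{\cG}(v)\le\binom x{k-1}\le\frac{x-\ell}{n-\ell}\,\beta\binom n{k-1}\le\beta^{1+1/\ell}\binom n{k-1}.
\end{equation}
The second inequality uses $\ell\le k-2$.

Let $A$ be the set of vertices with $\deg_{\cG}(v)\ge\frac{\gamma}{2k}\beta\binom n{k-1}$. If $A\ne\emptyset$, then \eqref{eq:kk} gives $\beta\ge(\gamma/2k)^\ell$. Thus every vertex of $A$ has degree at least $\gamma'\binom n{k-1}$. We claim that
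\begin{equation}\label{eq:two}
e(\cG-A)\le\gamma t\beta\binom n{k-1}\qquad\text{and}\qquad|A|\le(1+\gamma)t/s.
\end{equation}
If either bound fails, then $e(\cG)/|\partial\cG|=\Omega_\gamma(tn^{a-1})$, so $\cG$ is a $(t/\lambda)$-expander.

Suppose that the first bound fails. Any $kt$ vertices meet at most $\frac\gamma2t\beta\binom n{k-1}$ edges of $\cG-A$. So Lemma~\ref{lem:assemble} applies with $X=\emptyset$ and $\cH_U=\cG-A-U$, a contradiction.

Suppose that the second bound fails. Take $X\subseteq A$ of size $\lceil(1+\gamma)t/s\rceil$, and let $\cH_U$ consist of the edges of $\cG-U$ with exactly one vertex in $X$. For every $U$ as in Lemma~\ref{lem:assemble}, and $c$ small,
\[
e(\cH_U)\ge\frac{\gamma t}{2s}\Big(\gamma'\binom n{k-1}-2ktn^{k-2}\Big)=\Omega_\gamma(tn^{k-1}).
\]
So that lemma applies again. This proves \eqref{eq:two}.

Combining \eqref{eq:ratio}, \eqref{eq:kk} and \eqref{eq:two},
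\[
(1-\gamma)\frac{e(\cH)}{\beta(\cH)}\le\big(|A|\beta^{1/\ell}+\gamma t\big)\binom n{k-1}.
\]
This gives (a), as $\beta\le\beta(\cH)$. It gives (b), as then $A=\emptyset$. In (c) it forces $\beta\ge1-O(\gamma+\gamma_1)$. By \eqref{eq:ratio} and (a), we then have $e(\cH)-e(\cG)=O(\gamma+\gamma_1)t\binom n{k-1}$. By \eqref{eq:two}, the set $A$ witnesses extremality.
\end{proof}

For linear $t$ we quote three results. For disjoint sets $V_1,\dots,V_k$, the \emph{density} is the proportion of crossing $k$-sets that are edges. The tuple is \emph{$\eps$-regular} if all tuples of subsets $W_i\subseteq V_i$ with $|W_i|\ge\eps|V_i|$ have density within $\eps$ of a common value.

\begin{lemma}[{\cite[Proposition 16]{HS}, \cite[Section 2]{GHX}}]\label{lem:reg}
Given $\eps,\rho>0$ and $p_0$, every large $n$-vertex $k$-graph of minimum co-degree at least $\tau n$ has a vertex partition $V_0,V_1,\dots,V_p$ with the following properties. We have $p_0\le p=O_{\eps,p_0}(1)$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_p|$. All but $\eps\binom pk$ of the $k$-tuples of clusters are $\eps$-regular. In the $k$-graph $\cR$ on $\{1,\dots,p\}$ formed by the $\eps$-regular tuples of density at least $\rho$, all but $\sqrt\eps p^{k-1}$ of the $(k-1)$-sets have degree at least $(\tau-\rho-\sqrt\eps)p-k$.
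\end{lemma}

\begin{lemma}[{\cite[Corollary 5.4]{KMO}}]\label{lem:kmo}
Fix $\tau>0$. In a large $n$-vertex $k$-graph of minimum co-degree at least $\tau n$, there is an $\ell$-path with at most $8k^5$ vertices from any ordered $\ell$-set to any other that is disjoint from it.
\end{lemma}

\begin{theorem}[{\cite[Theorem 1.6]{GHX}}]\label{thm:ghx}
For every $0<\Delta<1$ there is $\gamma>0$ such that the following holds for large $n\in a\mathbb N$. An $n$-vertex $k$-graph of minimum co-degree at least $(\frac1{sa}-\gamma)n$ has either a Hamilton $\ell$-cycle, or a set of $\lfloor(1-\frac1{sa})n\rfloor$ vertices spanning at most $\Delta n^k$ edges.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:non}}

Assume that $\Delta<1$ and that $\cH$ is $C_t$-free. We show that $\cH$ is $(t,\Delta)$-extremal. Choose $c\ll\gamma\ll\Delta,1/k$ and $\xi\ll\Delta,1/k$.

\medskip\noindent\textbf{Case 1: $t\le cn$.} By Lemma~\ref{lem:sparse}(c), it suffices to show that $e(\cH)\ge(1/s-O(\gamma))t\binom n{k-1}$. This is clear if $e(\cH)\ge f(n,t)$, so suppose that $\delta_{k-1}(\cH)\ge t/s$.

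Let $A^*$ be the set of vertices of degree at least $\gamma'\binom n{k-1}$. By Lemma~\ref{lem:sparse}(a), $|A^*|=O(t/\gamma')\le\gamma n$. By Lemma~\ref{lem:sparse}(b), $e(\cH-A^*)\le2\gamma t\binom n{k-1}$. Sum the degrees of the $(k-1)$-sets avoiding $A^*$. Each edge that meets $A^*$ is counted at most once, so
\[
(1-O(\gamma))\frac ts\binom n{k-1}\le e(\cH)+k\,e(\cH-A^*),
\]
as required.

\medskip\noindent\textbf{Case 2: $t\ge(1-\xi)n/a$.} Take any set $W$ of $ta$ vertices. Then $\delta_{k-1}(\cH[W])\ge t/s-\xi n$, and $\cH[W]$ has no Hamilton $\ell$-cycle. Theorem~\ref{thm:ghx}, with $\Delta/a$ in place of $\Delta$, gives $B\subseteq W$ spanning at most $\Delta tn^{k-1}$ edges. Moreover $|V\setminus B|\le t/s+1+\xi n\le(1+\Delta)t/s$.

\medskip\noindent\textbf{Case 3: $cn<t<(1-\xi)n/a$.} Put $b=sa$ and $\tau=t/(sn)$, so that $b\tau<1-\xi$. Choose $1/p_0\ll\eps\ll\rho\ll\zeta\ll\xi,c$.

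By Lemma~\ref{lem:find}, $\cH$ contains an $\Omega_c(n)$-expander. By Fact~\ref{fact:greedy} and Lemma~\ref{lem:conn}, there are disjoint $\ell$-tuples $\bx,\by$ and a set $F$ of $O(j_0)$ vertices such that $\cH[F]$ has an $\ell$-path from $\bx$ to $\by$ of every length in $[j_0,j_0+8k^5]$. A random choice gives $R\subseteq V\setminus F$ with $|R|\le2\rho n$ such that every $(k-1)$-set forms an edge with at least $\rho\tau n/2$ vertices of $R$. Apply Lemma~\ref{lem:reg} to $\cH-(F\cup R)$. All but $\sqrt\eps p^{k-1}$ of the $(k-1)$-sets have degree at least $i_0:=\lceil(\tau-5\rho)p\rceil$ in $\cR$.

Consider weights $y_{e,v}\ge0$ for $v\in e\in\cR$. The weight $y_{e,v}$ puts load $y_{e,v}/b$ on $v$, and load $y_{e,v}\frac{b-1}{b(k-1)}$ on each other vertex of $e$. Let $y^*$ be the maximum total weight subject to each vertex having total load at most $1$.

\begin{claim}
$y^*<(b\tau+\zeta)p$.
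\end{claim}

\begin{proof}
Suppose not, and take an optimal solution with at most $p$ non-zero weights. Let $m$ be the cluster size. For each non-zero $y_{e,v}$, set aside subsets $W_1,\dots,W_k$ of the clusters of $e$, with $W_k\subseteq V_v$. Their sizes are $m$ times the loads, rounded down, and all these subsets are disjoint.

While every $W_i$ has at least $\eps m$ unused vertices, the unused parts span at least $\rho\eps^km^k/2$ crossing edges. Repeatedly delete the edges through any $(k-1)$-set of degree less than $\eps^{k+1}m$. Some edges survive. In what survives, we find an $\ell$-path with $\Omega_\eps(m)$ vertices as follows.

Assign positions $k,k+b,k+2b,\dots$ to $W_k$, and assign the other positions to $W_1,\dots,W_{k-1}$ cyclically. Each edge of the path then has one position for each $W_i$. So we can pass greedily from an edge to the next by exchanging one vertex at a time. The path meets the $W_i$ in the proportions of their sizes, up to $O(1)$ vertices.

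Repeating this, boundedly many disjoint paths cover all but $O(\eps m)$ vertices of the tuple. Over all tuples they cover at least $y^*m-O(\eps n)\ge at+\zeta n/2$ vertices.

Apply Lemma~\ref{lem:kmo} repeatedly, each time to the unused part of $R$ together with the two ends concerned. This joins all these paths into one $\ell$-path starting at $\by$. Cut it down to length $t-j_0-8k^5$, and join its last end to $\bx$ in the same way, using $j\le8k^5$ edges. The path of length $j_0+8k^5-j$ in $F$ completes a copy of $C_t$, a contradiction.
\end{proof}

By duality, after relabelling the clusters, there are $w_1\ge\dots\ge w_p\ge0$ with $\sum_iw_i<(b\tau+\zeta)p$ and
\begin{equation}\label{eq:dual}
w_v+\frac{b-1}{k-1}\sum_{u\in e\setminus\{v\}}w_u\ge b\qquad(v\in e\in\cR).
\end{equation}
Let $w_*$ be the largest of the last $\lceil\rho p\rceil$ weights. Some $(k-1)$-set among the last $\lceil\rho p\rceil$ clusters has degree at least $i_0$, and so forms an edge with some $v\ge i_0$. Hence $w_{i_0}\ge b-(b-1)w_*$.

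Put $\Sigma=\sum_{i>i_0}w_i$. Since $bi_0\le(1-\xi)p$, we have $\Sigma\ge((b-1)i_0+\xi p/2)w_*$. Thus $(b-1)i_0w_*\le(1-\xi/2)\Sigma$, and
\[
(b\tau+\zeta)p>i_0w_{i_0}+\Sigma\ge bi_0+\xi\Sigma/2.
\]
It follows that $\Sigma\le4\zeta p/\xi$. By \eqref{eq:dual}, every edge of $\cR$ contains some $i$ with $w_i\ge1$, and there are at most $i_0+\Sigma\le(\tau+4\zeta/\xi)p$ such $i$.

Let $A_0$ be the union of these clusters with $V_0\cup F\cup R$. Then $|A_0|\le(1+\Delta)t/s$. Every edge of $\cH-A_0$ lies in an irregular tuple or a tuple of density below $\rho$, or has two vertices in one cluster. So $e(\cH-A_0)\le(\eps+\rho+1/p_0)n^k\le\Delta tn^{k-1}$. \qed

\section{Proof of Theorem~\ref{thm:ext}}\label{sec:3}

Choose $1/n\ll c\ll\Delta\ll\eps\ll1/k$, and put $\eta=\sqrt\Delta$ and $\sigma=\lceil t/s\rceil$. Let $\cH$ be $(t,\Delta)$-extremal and satisfy (D) or (T). Suppose for a contradiction that $\cH$ is $C_t$-free.

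\subsection{Preparation}

Let $A_0$ witness extremality, and put $B_0=V\setminus A_0$. As $sa\ge4$, we have $|B_0|\ge2n/3$. For disjoint sets $X,Y$, an \emph{$XY$-set} is a $k$-set with one vertex in $X$ and $k-1$ vertices in $Y$.

At least $(t/s-O(\Delta t))\binom{|B_0|}{k-1}$ of the $A_0B_0$-sets are edges. Under (D), this follows by summing the degrees of the $(k-1)$-subsets of $B_0$. Under (T), it holds because only $O(t^2n^{k-2})$ edges have two or more vertices in $A_0$. Consequently $|A_0|=t/s+O(\Delta t)$, and only $O(\Delta tn^{k-1})$ of the $A_0B_0$-sets are non-edges.

Let $\pi(v)$ be the proportion of $(k-1)$-subsets of $B_0$ that form an edge with $v$. Define
\[
A=\{v\in A_0:\pi(v)\ge1-\eps\},\qquad B=\{v\in V:\pi(v)<\eps\},\qquad M=V\setminus(A\cup B).
\]
Both $A_0\setminus A$ and $B_0\setminus B$ have size $O(\Delta t/\eps)=O(\eta t)$. Put $d=\sigma-|A|-|M|$. Call an $AB$-set \emph{missing} if it is not an edge, and let $\mu$ be the number of missing sets. We have the following properties.
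\begin{enumerate}
\item[(P1)] $|M|$, $|d|$ and $\big||A|-t/s\big|$ are $O(\eta t)$, and $\mu=O(\eta tn^{k-1})$.
\item[(P2)] Each vertex of $M$ forms an edge with $\Omega(\eps n^{k-1})$ of the $(k-1)$-subsets of $B$.
\item[(P3)] Each vertex of $B$ has degree $O(\eps n^{k-1})$ in $\cH[B]$.
\item[(P4)] Each vertex of $A\cup B$ lies in $O(\eps n^{k-1})$ missing sets.
\end{enumerate}
Only (P4) for a vertex $y\in B$ needs an argument. Under (T), it follows from $|A|\le cn$. Under (D), each $(k-1)$-set $S\subseteq B$ satisfies
\begin{equation}\label{eq:cod}
0\le\#\{\text{missing sets containing }S\}\le\deg_{\cH[B]}(S)-d.
\end{equation}
Sum this over $S\ni y$, and use (P1) and (P3).

Call $D\subseteq B$ with $|D|\le k-1$ \emph{bad} if it lies in more than $\eps tn^{k-1-|D|}$ missing sets. A subset of $B$ of size at most $k-1$ is \emph{clean} if it has no bad subset. The empty set is not bad. Double counting gives, for $i\le k-1$,
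\begin{equation}\label{eq:clean}
\#\{\text{non-clean $i$-subsets of }B\}=O\Big(\frac{\mu}{\eps tn^{k-1}}\,n^i\Big)=O\Big(\frac\eta\eps\,n^i\Big).
\end{equation}
A \emph{special path} is an $\ell$-path in $\cH[B\cup M]$, of length between $1$ and $K_0:=4\binom k\ell$, both of whose ends are clean.

For $j\in\{s-1,s\}$, the vertex in position $\min\{k,ja\}$ of an $\ell$-path of length $j$ lies in all its edges and in neither end. This is because $(s-1)a<k<sa$. We call such a path a \emph{star}, and this vertex its \emph{centre}. The two ends of a star are disjoint.

\begin{fact}\label{fact:star}
Let $v\in B\cup M$, and let $\cF$ be a family of clean $(k-1)$-sets, each forming an edge with $v$. Let $\cF^-$ be the family of their $(k-2)$-subsets. If $|\cF|>2k|\cF^-|$, then there is a special star of length $s$ with centre $v$ and all other vertices in $\bigcup\cF$.
\end{fact}

\begin{proof}
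Repeatedly delete the members of $\cF$ through any $(k-2)$-set that lies in at most $2k$ of them. A non-empty family remains. Greedily choose $\ell+sa-1<2k$ distinct vertices so that every $k-1$ consecutive ones form a member of this family. Insert $v$ in position $k$.
\end{proof}

\subsection{Completing the cycle}

\begin{lemma}\label{lem:complete}
If $\cH[B]$ contains vertex-disjoint special paths of total length at least $t-s(\sigma-d)$, then $\cH$ contains $C_t$.
\end{lemma}

\begin{proof}
Since $t-s(\sigma-d)\le sd$, we may assume that there are $O(\eta t)$ paths, and possibly none. Add one special star of length $s$ centred at each $v\in M$, keeping all paths disjoint. This is possible by Fact~\ref{fact:star}. Indeed, by (P2) and \eqref{eq:clean}, $\Omega(\eps n^{k-1})$ clean sets form an edge with $v$ and avoid the $O(\eta t)$ vertices already used.

The total length $E$ of the special paths now satisfies $t-s|A|\le E=O(\eta t)$. Hence
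\[
(s-1)|A|\le t-E\le s|A|.
\]
So we can divide an abstract copy of $C_t$ into the special paths and $|A|$ further stars, each of length $s-1$ or $s$. Arrange that at least two of these stars lie between any two consecutive special paths. Call a star \emph{adjacent} if it shares an end with a special path. That end is clean, and it contains all the vertices of the star that are already embedded.

Assign the vertices of $A$ bijectively to the centres of the $|A|$ stars. For an adjacent star with embedded end $L$, choose the centre $x$ so that for all $D\subseteq L$, the set $D\cup\{x\}$ lies in at most $\sqrt\eps n^{k-1-|D|}$ missing sets. As $L$ is clean, this excludes only $O(\sqrt\eps t)$ vertices of $A$. There are $O(\eta t)$ adjacent stars, so the choice is possible.

Let $Y$ be the set of unused vertices of $B$. Then $|Y|\ge n/3$. All of $A\cup M$ has been used and $ta\le n$, so there are at most $|Y|$ free positions. Map them into $Y$ by a uniformly random injection.

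Each edge of these stars has at least $k-1-\ell\ge1$ free positions. Define a bad event for each such edge and each injective assignment to its free positions that makes it a missing set. By (P4) and the choice of centres, the bad events of one edge have total probability $O(\sqrt\eps)$. The same bound therefore holds for the bad events using a given position.

Now consider the bad events using a given image $y\in Y$. Those from non-adjacent stars have total probability $O(\eps)$, by (P4) for $y$. Those from adjacent stars have total probability $O(\eta t)\cdot O(1/n)=O(\eta)$.

Lu and Sz\'ekely~\cite{LS} showed that for events of this form, joining conflicting partial assignments gives a negative dependency graph. Conflicting assignments share a position or an image. So the neighbours of any bad event have total probability $O(\sqrt\eps)<1/4$. By the lopsided Lov\'asz Local Lemma~\cite{AS}, some injection avoids all bad events. It yields a copy of $C_t$.
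\end{proof}

Take a maximal family of vertex-disjoint special paths in $\cH[B]$, and let $U$ be its vertex set. By Lemma~\ref{lem:complete}, its total length is less than $t-s(\sigma-d)\le sd$. Therefore
\begin{equation}\label{eq:U}
d\ge1,\qquad|U|=O(d),\qquad\cH[B\setminus U]\text{ contains no special path}.
\end{equation}
Moreover, $U=\emptyset$ if $d=1$ and $t\equiv1\pmod s$. We now derive a contradiction from each of (D) and (T).

\subsection{Finding a special path under the co-degree condition}\label{sec:D}

Assume (D). By \eqref{eq:cod}, every $(k-1)$-subset of $B$ lies in at least $d$ edges of $\cH[B]$. By (P3), only $O(\eps dn^{k-1})$ edges of $\cH[B]$ meet $U$. So at most $O(\eps n^{k-1})$ of these $(k-1)$-sets have all their edges in $\cH[B]$ meeting $U$. By \eqref{eq:clean}, there are thus $\Omega(n^{k-1})$ clean $(k-1)$-sets $S\subseteq B\setminus U$ that form an edge with some vertex $v(S)\in B\setminus U$.

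Suppose that $(S\setminus\{u\})\cup\{v(S)\}$ is clean for one such $S$ and some $u\in S$. Order the edge $S\cup\{v(S)\}$ with $u$ first and $v(S)$ last. This is a special path of length one, contrary to \eqref{eq:U}.

Otherwise, put $\cF_v=\{S:v(S)=v\}$. For each $S'\in\cF_v^-$, the set $S'\cup\{v\}$ is not clean. By \eqref{eq:clean},
\[
\sum_v|\cF_v^-|=O\Big(\frac\eta\eps\,n^{k-1}\Big),\qquad\text{whereas}\qquad\sum_v|\cF_v|=\Omega(n^{k-1}).
\]
So Fact~\ref{fact:star} applies to some $v$, again contrary to \eqref{eq:U}.

\subsection{Finding a special path under the edge condition}

Assume (T), and put $\cF=\cH[B\setminus U]$.

\begin{claim}\label{cl:half}
$e(\cF)\le\mu/2$.
\end{claim}

\begin{proof}
Suppose not. Let $\cN$ be the family of non-clean $\ell$-subsets of $B$. By \eqref{eq:clean},
\[
|\cN|\Big/\binom n\ell=O\Big(\frac\mu{\eps tn^{k-1}}\Big)=O(\eta/\eps).
\]
Let $\cF_0$ consist of the edges of $\cF$ all of whose $\ell$-subsets lie in $\cN$. Lemma~\ref{lem:sparse}(a), with $\gamma=\Delta$, gives
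\[
e(\cF_0)=O\big((\eta/\eps)^{1/\ell}+\Delta\big)\,\mu/\eps\le\mu/8.
\]
Repeatedly delete from $\cF$ all edges through any member of $\cN$ whose degree is below $\sqrt t\,n^{a-1}$. This removes at most $\sqrt t\,n^{a-1}|\cN|\le\mu/8$ edges. In the remaining $k$-graph $\cF'$, at least half of the edges have a clean $\ell$-subset.

Run the walk $e_1,\dots,e_{K_0}$ on $\cF'$ from a uniformly random ordered edge, and let $L_i$ be the set of the first $\ell$ vertices of $e_i$. By stationarity, each $L_i$ is clean with probability at least $2/K_0$. The expected number of clean $L_i$ is at least $2$, so at least two of them are clean with probability at least $1/K_0$.

Call an index $i\ge2$ \emph{faulty} if $L_i\in\cN$ and one of the $a$ new vertices of $e_i$ has occurred earlier. By \eqref{eq:spread}, some index is faulty with probability $O(t^{-1/2})<1/K_0$. So there is an outcome with no faulty index and with $i<j$ such that $L_i,L_j$ are clean and $L_{i+1},\dots,L_{j-1}$ are not. Then $e_i,\dots,e_{j-1}$ form a special path, contrary to \eqref{eq:U}.
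\end{proof}

We have $|B|=n-\sigma+d$, and at most $\binom nk-\binom{|B|}k-\mu$ edges meet $A\cup M$. So (T) gives
\begin{equation}\label{eq:eB}
e(\cH[B])>\mu+(d-1)\binom{n-\sigma+1}{k-1}+K_tn^{k-2}.
\end{equation}
If $d\ge2$, then Claim~\ref{cl:half} and (P3) give $e(\cH[B])\le\mu/2+O(\eps dn^{k-1})$, contradicting \eqref{eq:eB}. If $d=1$ and $t\equiv1\pmod s$, then $U=\emptyset$ and Claim~\ref{cl:half} itself contradicts \eqref{eq:eB}.

In the remaining case $d=1$, $K_t=K$ and $|U|=O(1)$. By Lemma~\ref{lem:complete}, $\cH[B]$ has no special star of length $s$. By Fact~\ref{fact:star} and \eqref{eq:clean}, every vertex then has degree at most $2kn^{k-2}+O(\mu/(\eps t))$ in $\cH[B]$. Hence
\[
e(\cH[B])\le\mu/2+O(n^{k-2})+O(\mu/(\eps t))\le\mu+O(n^{k-2}).
\]
This contradicts \eqref{eq:eB} when $K$ is large in terms of $k$. Theorem~\ref{thm:ext} follows. \qed

\section{Remarks}

Theorem~\ref{thm:deg} shows that the Han--Zhao condition $\delta_{k-1}(\cH)\ge n/(sa)$ forces $C_t$ for every $t$ with $t_0\le t\le n/a$, where $t_0$ depends only on $k$. For $t_0\le t<(\log n)^{50}$, apply the theorem to a random set of $2sat$ vertices. With positive probability this set induces minimum co-degree at least $t$.

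We have not settled Problem~\ref{prob} for $t<(\log n)^{50}$. The exponent $50$ is not optimised, but our connecting paths have length growing with $n$, so the method does not reach fixed $t$. It would be interesting to know whether Theorems~\ref{thm:deg} and~\ref{thm:turan} hold for all $t\ge t_0(k)$. The exact value of the $O(n^{k-2})$ term for $t\not\equiv1\pmod s$ also remains open.

\end{document}
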